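# A short classification of categorical involutive little disks algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Weelinck proved that the categorical algebras of the involutive little $n$-disks operad are $\mathbb Z_2$-monoidal pairs for $n=1$, $\mathbb Z_2$-braided pairs for $n=2$, and $\mathbb Z_2$-symmetric pairs for $n\ge3$. We give a short proof, based on a sorting argument and a cover of configuration space by star-shaped sets. It needs no strictification theorem for pairs and no presentation of a braid group. It applies to any target enriched in groupoids, and it also classifies morphisms of algebras.

## 1. Introduction

In this paper we give a short proof of the classification of categorical algebras over the *involutive little disks operads* $\mathbb Z_2\mathcal D_n$.

The braiding on the representations of a quantum group can be pictured as two disks exchanging places in the plane. A quantum symmetric pair carries a second symmetry, the universal $K$-matrix of M. Balagović and S. Kolb [BK19, Kol17], which solves a twisted reflection equation. T. Weelinck found the corresponding picture: a disk and its mirror image make a half-turn about the fixed point of $z\mapsto -z$. The operads $\mathbb Z_2\mathcal D_n$ were introduced in [Wee18] to make this precise, and their categorical algebras were described there by finitely many functors, isomorphisms and axioms.

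### 1.1. Summary of results

The three kinds of pair below are recalled in Definition 3.1.

**Theorem 1.1.** *Let $\mathcal C$ be $\mathbf{Cat}$, $\mathbf{Rex}$, or any other coloured operad enriched in groupoids. The $\infty$-category of $\mathbb Z_2\mathcal D_n$-algebras in $\mathcal C$ is equivalent to the $(2,1)$-category of*

1. *$\mathbb Z_2$-monoidal pairs in $\mathcal C$, if $n=1$;*
2. *$\mathbb Z_2$-braided pairs in $\mathcal C$, if $n=2$;*
3. *$\mathbb Z_2$-symmetric pairs in $\mathcal C$, if $n\geq3$.*

For $\mathbf{Cat}$ and $\mathbf{Rex}$ this is [Wee18, Theorem 1.3] and its linear version, extended to morphisms.

The definition of a pair presents an operad $\mathcal P_n$ in groupoids, which we compare with the fundamental groupoid of $\mathbb Z_2\mathcal D_n$. In dimension two the comparison rests on two observations about an ordering $c$ of the little disks.

- All ways of sorting a tensor product into the order $c$ give the same isomorphism. This follows from naturality by induction (Proposition 4.3).
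- The configurations in which vertically aligned points are stacked in the order $c$ form a star-shaped open set (Lemma 2.4).

The star-shaped sets show that the axioms hold in the operad. Sorting defines an inverse to the comparison on each of these sets, and the local inverses glue. Finally, the operations of $\mathcal P_n$ are freely generated, so an induction on terms turns a homotopy coherent algebra into a pair.

### 1.2. Earlier work

The proof in [Wee18] successively strictifies the tensor product, the involution and the module category, following A. Joyal and R. Street [JS93] and C. Galindo [Gal16]. It transports the cylinder braiding along these equivalences and deduces coherence from E. Brieskorn's presentation of the cylinder braid group [Bri71]. It then constructs and compares assignments in both directions.

Presenting an operad of fundamental groupoids is an established method. B. Fresse does this for the little disks, using the classical presentation of the braid group [Fre17, Theorem 6.2.4]. The closest variant is the moperad of parenthesized cyclotomic braids of D. Calaque and M. Gonzalez [CG20, Theorem 4.5]; see also [MW19]. Their presentation describes strict maps, and it uses a group action on strand labels where we have an anti-involution.

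Several ingredients of our argument also have precedents. Sorting isomorphisms are the positive minimal galleries of P. Deligne [Del72]. Studying arrangement complements through contractible pieces is standard, see [Del72, Sal87, Par93]. Normalising an object together with its image under the involution, as in Lemma 4.1, is the idea behind Galindo's construction. That freeness on objects permits rectification is a principle of two-dimensional algebra [BKP89, Lac02]. Our contribution is to prove sorting directly from the axioms and match it with an explicit cover, which makes the whole classification short.

### 1.3. Organisation

Section 2 describes the spaces of operations, and Section 3 defines pairs and the operad $\mathcal P_n$. Section 4 contains the algebraic part of the argument. Section 5 compares the two operads. Section 6 treats homotopy coherent algebras and proves Theorem 1.1.

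**A note to the reader.** We take definitions from [Wee18], but no results. Beyond elementary topology, we use Mac Lane's coherence theorem for monoidal categories and their module categories [MP85], and two general facts about nerves stated in §6.1.

## 2. The involutive little disks operad

### 2.1. Operations and configurations

**Definition 2.1.** Let $D^n\subset\mathbb R^n$ be the open unit disk. Write $\mathbb D_*$ for $D^n$ with the involution $x\mapsto-x$. Write $\mathbb D=D_b\sqcup D_r$ for a blue and a red copy of $D^n$, with the involution sending $x$ in either copy to $-x$ in the other.

The operad $\mathbb Z_2\mathcal D_n$ has colours $\mathbb D$ and $\mathbb D_*$. An operation is an equivariant embedding of the disjoint union of its inputs into its output, of the form $x\mapsto\lambda x+b$ with $\lambda>0$ on each disk. Operations are topologised by their centres and radii.

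An operation has at most one input $\mathbb D_*$, and has none if its output is $\mathbb D$.

**Notation.** Suppose there are $k$ inputs of colour $\mathbb D$. Label the blue and red disks of the $i$-th one by *letters* $x_i$ and $\bar x_i$. Label the origin of an output $\mathbb D_*$ by $o$. Put $\bar{\bar x}_i=x_i$ and $\bar o=o$. An *alphabet* $L$ is one of the following.

- *Type A:* a set containing exactly one of $x_i,\bar x_i$ for each $i$.
- *Type B:* the set $\{o,x_1,\bar x_1,\dots,x_k,\bar x_k\}$.

Let $\mathrm{Conf}_L$ be the space of injections $z\colon L\to\mathbb R^n$, required in type B to satisfy $z_{\bar p}=-z_p$.

For output $\mathbb D$, the centres lying in $D_b$ give a point of $\mathrm{Conf}_L$ for some $L$ of type A. For output $\mathbb D_*$, the centres and the origin give a point of $\mathrm{Conf}_L$ for $L$ of type B.

**Lemma 2.2.** *On each nonempty space of operations this map is a homotopy equivalence, to the disjoint union of the spaces $\mathrm{Conf}_L$ of type A or to the space $\mathrm{Conf}_L$ of type B respectively.*

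*Proof.* An operation is determined by these centres and the radii. For fixed centres in $D^n$ the admissible radii form a convex set, and small admissible radii can be chosen continuously. So we may forget the radii. By rescaling, configurations in $D^n$ and in $\mathbb R^n$ are homotopy equivalent. ∎

### 2.2. Words and a star-shaped cover

A *word* in $L$ is a string $u=p_1\cdots p_k$ in type A, or $u=o\,p_1\cdots p_k$ in type B, of letters of $L$, containing exactly one of $x_i,\bar x_i$ for each $i$. It defines a total order $<_u$ on $L$, namely
$$p_1<\dots<p_k\qquad\text{or}\qquad \bar p_k<\dots<\bar p_1<o<p_1<\dots<p_k .$$
Thus words are the total orders on $L$ in type A. In type B they are the total orders reversed by $p\mapsto\bar p$.

**Lemma 2.3.** *For $n=1$ the components of $\mathrm{Conf}_L$ are convex and are indexed by the words in $L$. For $n\ge3$ the space $\mathrm{Conf}_L$ is connected and simply connected.*

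*Proof.* The space is the complement, in a vector space, of the subspaces $z_p=z_q$. These have codimension $n$. For $n=1$ they are hyperplanes, whose chambers are the orders. For $n\geq3$ generic paths and homotopies miss them. ∎

Now let $n=2$ and identify $\mathbb R^2$ with $\mathbb C$. Let $w(z)$ be the word which orders the points of $z$ by real part, breaking ties by imaginary part. For a word $c$ put
$$\Omega_c=\{z\in\mathrm{Conf}_L:\ z_q-z_p\notin -i\,\mathbb R_{\ge0}\ \text{ whenever }p<_cq\}.$$

**Lemma 2.4.**

1. *The sets $\Omega_c$ are open and contractible, each contains all real configurations, and they cover $\mathrm{Conf}_L$.*
2. *If $c$ and $c'$ disagree on $\{p,q\}$, then $\operatorname{Re}z_p\ne\operatorname{Re}z_q$ on $\Omega_c\cap\Omega_{c'}$.*
3. *If $z\in\Omega_c$ and $z'$ is real with $w(z')=w(z)$, then the segment from $z$ to $z'$ lies in $\Omega_c$.*

*Proof.* (1) The set $\mathbb C\setminus(-i\,\mathbb R_{\ge0})$ is open, contains $\mathbb R\setminus\{0\}$, and is star-shaped about every point of $i\,\mathbb R_{>0}$. Hence $\Omega_c$ is open, contains the real configurations, and is star-shaped about $iz'$ for any real $z'$ with $w(z')=c$. A configuration lies in $\Omega_c$ when $c$ orders it by imaginary part, breaking ties by real part.

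(2) The two conditions on $z_q-z_p$ together exclude the imaginary axis.

(3) Except possibly at $z$ itself, all real parts are distinct along the segment. ∎

## 3. $\mathbb Z_2$-braided pairs

We write an object for its identity morphism, and omit associators from formulas.

**Definition 3.1** ([Wee18, §3]).

1. A *$\mathbb Z_2$-monoidal pair* has the following data.
   - A monoidal category $(\mathcal A,\otimes,\mathbf 1,\alpha,\lambda,\rho)$.
   - A right module category $(\mathcal M,\otimes,a,r)$ with an object $\mathbf 1_{\mathcal M}$.
   - A monoidal functor $\Phi\colon\mathcal A\to\mathcal A^{\otimes\text{-op}}$, with constraints $\Phi_2\colon\Phi Y\otimes\Phi X\cong\Phi(X\otimes Y)$ and $\Phi_0\colon\Phi\mathbf 1\cong\mathbf 1$.
   - A natural isomorphism $t\colon\Phi^2\cong\mathrm{id}$ which is monoidal and commutes with $\Phi$:
$$t_{X\otimes Y}\circ\Phi(\Phi_2)\circ\Phi_2=t_X\otimes t_Y,\qquad t_{\mathbf 1}=\Phi_0\circ\Phi(\Phi_0),\qquad \Phi(t_X)=t_{\Phi X}.\tag{3.1}$$

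2. A *$\mathbb Z_2$-braided pair* also has a braiding $\sigma$ on $\mathcal A$ for which $\Phi$ is braided, that is, $\Phi(\sigma_{X,Y})\circ\Phi_2=\Phi_2\circ\sigma_{\Phi Y,\Phi X}$. It further has a natural isomorphism $\kappa_{M,X}\colon M\otimes X\to M\otimes\Phi X$ satisfying
$$\kappa_{M\otimes X,Y}=(M\otimes\sigma_{\Phi Y,X})\circ(\kappa_{M,Y}\otimes X)\circ(M\otimes\sigma_{X,Y}),\tag{BP1}$$
$$\kappa_{M,X\otimes Y}=(M\otimes\Phi_2)\circ(\kappa_{M,Y}\otimes\Phi X)\circ(M\otimes\sigma_{\Phi X,Y})\circ(\kappa_{M,X}\otimes Y).\tag{BP2}$$

3. A *$\mathbb Z_2$-symmetric pair* is a $\mathbb Z_2$-braided pair with $\sigma^2=\mathrm{id}$ and $\kappa^2=\mathrm{id}$. The latter means $(M\otimes t_X)\circ\kappa_{M,\Phi X}\circ\kappa_{M,X}=\mathrm{id}$.

We call these *$n$-pairs*, for $n=1$, $n=2$ and $n\ge3$ respectively.

Definition 3.1 presents an operad $\mathcal P_n$ in groupoids, with the colour $\mathbb D$ for $\mathcal A$ and $\mathbb D_*$ for $\mathcal M$. Explicitly:

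- Its operations are the *terms* freely built from five *generators*, with each input variable occurring once. The generators are the tensor product, $\mathbf 1$, $\Phi$, the action and $\mathbf 1_{\mathcal M}$. We name the variables $x_1,\dots,x_k$ and $m$. Composition is substitution.
- A *step* is an instance of a structure isomorphism, or of its inverse, applied to a subterm.
- Morphisms are strings of steps, modulo cancellation of inverse steps, commutation of steps in disjoint subterms, naturality, and the axioms. These relations may be applied to any subterm.

If variables may be repeated or omitted, the same recipe gives the free $n$-pair on $x_1,x_2,\dots$ and $m$. Steps do not change which variables occur. So the groupoids of operations of $\mathcal P_n$ are full subcategories of the free pair, and we may calculate there.

**Definition 3.2.** Let $\mathcal C$ be a coloured operad enriched in groupoids. An *$n$-pair in $\mathcal C$* is a strict map of operads $G\colon\mathcal P_n\to\mathcal C$.

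A *morphism* $G\to G'$ consists of unary operations $\eta_d\colon G(d)\to G'(d)$ for the two colours $d$, and isomorphisms $\theta_g\colon\eta\circ G(g)\cong G'(g)\circ(\eta,\dots,\eta)$ for the five generators $g$. Pasting gives such an isomorphism for every term, and we require these to commute with the structure isomorphisms. A *2-morphism* consists of isomorphisms $\eta_d\cong\eta'_d$ commuting with the $\theta_g$. We obtain a $(2,1)$-category $\mathrm{Pair}_n(\mathcal C)$.

**Example 3.3.** The operations of $\mathbf{Cat}$ are functors of several variables, with natural isomorphisms between them. Pairs in $\mathbf{Cat}$ are those of Definition 3.1.

For $\mathbf{Rex}$, take essentially small, finitely cocomplete linear categories over a field, and functors that are linear and right exact in each variable. By the universal property of the Deligne–Kelly product, this operad is equivalent to the target used in [Wee18]. Pairs in it are the tensor pairs considered there.

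## 4. Coherence results

### 4.1. From terms to words

A term of colour $\mathbb D_*$ begins with $m$ or with $\mathbf 1_{\mathcal M}$. No step changes this symbol, so we fix it and denote it by $o$. Assign a string $|S|$ to each term $S$ by
$$|x_i|=x_i,\qquad|o|=o,\qquad|\mathbf 1|=\varnothing,\qquad|S\otimes T|=|S|\,|T|,\qquad|\Phi S|=\overline{|S|},$$
where $\overline{p_1\cdots p_j}=\bar p_j\cdots\bar p_1$. Conversely, read a string as a term by putting $\bar x_i=\Phi x_i$ and bracketing from the left.

**Lemma 4.1.** *In the free $\mathbb Z_2$-monoidal pair there is exactly one morphism $S\to T$ if $|S|=|T|$, and there is none otherwise.*

*Proof.* Steps preserve $|S|$. By Mac Lane's theorem we may suppress $\alpha,\lambda,\rho,a,r$. We define $\nu_S\colon S\to|S|$ for every term, and $\mu_S\colon\Phi S\to\overline{|S|}$ for every term of colour $\mathbb D$. Let $\nu_{x_i},\nu_o,\nu_{\mathbf 1},\mu_{x_i}$ be identities, let $\mu_{\mathbf 1}=\Phi_0$, and put
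$$\nu_{S\otimes T}=\nu_S\otimes\nu_T,\qquad \mu_{S\otimes T}=(\mu_T\otimes\mu_S)\,\Phi_2^{-1},\qquad \nu_{\Phi S}=\mu_S,\qquad \mu_{\Phi S}=\nu_S\,t_S .$$

Call $f\colon S\to T$ *good* if $\nu_Tf=\nu_S$ and, in colour $\mathbb D$, also $\mu_T\Phi(f)=\mu_S$. Good morphisms are closed under composition and inversion. They are closed under $\otimes$ by naturality of $\Phi_2$, and under $\Phi$ by naturality of $t$.

The suppressed constraints satisfy the first condition by Mac Lane's theorem, and the second because $\Phi$ is monoidal. The morphisms $\Phi_2,\Phi_0,t$ satisfy the first condition by the definition of $\nu$ and $\mu$. For these three the second condition reads
$$\begin{aligned}(\nu_S\otimes\nu_T)\,t_{S\otimes T}\,\Phi(\Phi_2)&=(\nu_S\otimes\nu_T)(t_S\otimes t_T)\,\Phi_2^{-1},\\ \Phi_0\,\Phi(\Phi_0)&=t_{\mathbf 1},\\ \mu_S\,\Phi(t_S)&=\mu_S\,t_{\Phi S},\end{aligned}$$
and these equations hold by (3.1). So every morphism $S\to T$ is good, and hence equals $\nu_T^{-1}\nu_S$. ∎

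**Convention.** Call the images of these morphisms in the free $n$-pair *canonical*. They are closed under composition, $\otimes$ and $\Phi$, and we use them to identify each term with its string. Then $\otimes$ is concatenation, $\Phi$ is the bar, and all structure isomorphisms other than $\sigma$ and $\kappa$ are identities. By naturality, $\sigma_{U,V}\colon UV\to VU$ and $\kappa_{M,U}\colon MU\to M\bar U$ are well defined.

Let $\mathcal G_L$ be the resulting groupoid on the words in $L$. Each nonempty groupoid of operations of $\mathcal P_n$ is equivalent to the disjoint union of the $\mathcal G_L$ of type A, or to the $\mathcal G_L$ of type B, according to its output. For $n=1$ the groupoid $\mathcal G_L$ is discrete.

### 4.2. Moves

For the rest of this section let $n\geq2$. A *move* is a morphism
$$U\sigma_{p,q}V\colon\ UpqV\to UqpV\qquad\text{or}\qquad\kappa_{o,p}V\colon\ opV\to o\bar pV,$$
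where $p,q$ are letters other than $o$. A move $f\colon u\to u'$ has an *opposite* move $f^\dagger\colon u'\to u$, formed with $\sigma_{q,p}$ or $\kappa_{o,\bar p}$.

A move of the first kind reverses the order only on $\{p,q\}$ and, in type B, on $\{\bar p,\bar q\}$. A move of the second kind reverses it only within $\{\bar p,o,p\}$. So any word $c$ agrees with exactly one of $u,u'$ on everything that is reversed. If this one is $u'$, we say that $f$ goes *towards* $c$. Otherwise $f^\dagger$ goes towards $c$.

**Lemma 4.2.**

1. *Any two words $u,v$ in $L$ are joined by a chain of moves which reverses only sets $\{p,q\}$ on which $u$ and $v$ disagree.*
2. *The moves generate the groupoid $\mathcal G_L$.*

*Proof.* (1) If no move out of $u$ goes towards $v$, then consecutive letters of $u$ increase in the order $<_v$, so $u=v$. A move towards $v$ removes disagreements with $v$ and creates none. So we can repeat such moves until we reach $v$.

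(2) Concatenating a move with a string gives a move. So does applying $\Phi$, since $\Phi$ is braided and hence $\Phi(U\sigma_{p,q}V)=\bar V\sigma_{\bar q,\bar p}\bar U$. It therefore suffices to decompose $\sigma_{U,V}$ and $\kappa_{M,U}$.

The hexagon axioms and (BP2) reduce us to strings $U,V$ of length at most one, and (BP1) reduces us to $M=o$. By the hexagons, $\sigma_{\varnothing,V}$ and $\sigma_{U,\varnothing}$ are idempotent, so they are identities. By (BP2) the same then holds for $\kappa_{M,\varnothing}$. The remaining cases are moves. ∎

### 4.3. Sorting

**Proposition 4.3.** *Fix a word $c$ in $L$. There are morphisms $s_u\colon u\to c$, one for each word $u$, such that $s_u=s_{u'}\circ f$ for every move $f\colon u\to u'$ towards $c$.*

*Proof.* We use induction on $k$, the case $k=0$ being trivial. Write $c=c_0y$, with $y$ a letter. Every word has the form $u=UyV$ or, in type B, $u=U\bar yV$. Put $u_0=UV$ and define $\ell_u\colon u\to u_0y$ by
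$$\ell_{UyV}=U\sigma_{y,V},\qquad\ell_{U\bar yV}=(U\sigma_{y,V})\circ(\kappa_{U,\bar y}V).$$
Induction provides $s_{u_0}\colon u_0\to c_0$, and we set $s_u=(s_{u_0}y)\circ\ell_u$. Let $f\colon u\to u'$ be a move towards $c$.

Suppose $f$ involves neither $y$ nor $\bar y$. Then it acts within $U$ or within $V$, and it induces a move $f_0\colon u_0\to u_0'$ towards $c_0$. Naturality of $\sigma$ and $\kappa$ gives $\ell_{u'}\circ f=(f_0y)\circ\ell_u$. The claim now follows from $s_{u_0}=s_{u_0'}\circ f_0$.

Suppose $f$ involves $y$ or $\bar y$. In the order $<_c$ the letter $y$ is largest and, in type B, the letter $\bar y$ is smallest. So $f$ has one of the forms
$$q\bar y\to\bar yq,\qquad o\bar y\to oy,\qquad yq\to qy .$$
At most one such move leaves any given word. These moves carry $\bar y$ leftwards to $o$, turn it into $y$, and carry $y$ rightwards to the end. By the hexagons and (BP1), $\ell_u$ is precisely the composite of this chain, starting from $u$. Hence $\ell_u=\ell_{u'}\circ f$. Since $u_0=u_0'$, the claim follows. ∎

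**Notation.** Put $[u,v]_c=s_v^{-1}s_u\colon u\to v$. Then $[v,w]_c\circ[u,v]_c=[u,w]_c$, and for a move $f\colon u\to u'$ we have
$$[u,u']_c=\begin{cases}f&\text{if $f$ goes towards $c$,}\\ (f^\dagger)^{-1}&\text{otherwise.}\end{cases}\tag{4.1}$$

**Corollary 4.4.** *For $n\ge3$ there is exactly one morphism between any two objects of $\mathcal G_L$.*

*Proof.* The symmetry axioms give $f^\dagger=f^{-1}$. Fix $c$. By (4.1) every move $u\to u'$ equals $[u,u']_c$. By Lemma 4.2(2), every morphism $u\to v$ equals $[u,v]_c$. ∎

## 5. Presenting the operad

We write $\Pi$ for the fundamental groupoid. It preserves products, so it can be applied to topological operads and categories.

**Theorem 5.1.** *There is a map of operads $\pi\colon\mathcal P_n\to\Pi\,\mathbb Z_2\mathcal D_n$ which is the identity on colours and an equivalence on every groupoid of operations.*

### 5.1. The generators

Call an operation *real* if its centres lie on the first axis. The real operations form a copy of $\mathbb Z_2\mathcal D_1$. We send the generators to the following real operations, completed by equivariance.

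- The tensor product maps the two blue disks to the disks of radius $\frac14$ about $-\frac12$ and $\frac12$ in $D_b$.
- The action maps $\mathbb D_*$ and the blue disk to the disks of radius $\frac14$ about $0$ and $\frac12$.
- The generator $\Phi$ exchanges $D_b$ and $D_r$ by the identity of $D^n$.
- The generators $\mathbf 1$ and $\mathbf 1_{\mathcal M}$ are the empty embeddings.

The red half of an operation is the mirror image of its blue half. So, by induction, a term $S$ goes to a real operation whose centres are in the order $|S|$.

By Lemmas 2.2 and 2.3, two real operations with the same word are joined by a real path, unique up to real homotopy. We send $\alpha,\lambda,\rho,a,r,\Phi_2,\Phi_0,t$ to these paths. The axioms of a $\mathbb Z_2$-monoidal pair hold by uniqueness.

For $n\geq2$ we send $\sigma$ and $\kappa$ to clockwise half-turns in the first two coordinates. Their moving disks have centres $\pm\frac12e^{-i\vartheta}$, where $\vartheta$ runs from $0$ to $180$ degrees.

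Suppose the remaining axioms hold, so that $\pi$ is defined. By Lemma 2.2 and §4.1, it then suffices to show that the induced functors
$$\pi\colon\mathcal G_L\to\Pi\,\mathrm{Conf}_L$$
are equivalences. All other groupoids of operations are empty on both sides.

### 5.2. Dimension one and dimensions at least three

For $n=1$ there are no further axioms. Both $\mathcal G_L$ and $\Pi\,\mathrm{Conf}_L$ are equivalent to the set of words, by Lemmas 4.1 and 2.3.

For $n\ge3$ the components of the spaces of operations are simply connected, so all axioms hold. Both groupoids are equivalent to a point, by Corollary 4.4 and Lemma 2.3. This proves Theorem 5.1 for $n\ne2$.

### 5.3. Dimension two

**Lemma 5.2.** *Consider an instance of $\sigma$ or $\kappa$ applied to a subterm, changing the word $u$ into $v$. Suppose $c$ agrees with $v$ wherever $u$ and $v$ disagree. Then the corresponding path lies in $\Omega_c$.*

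*Proof.* The motion takes place inside a large disk centred on the real axis, and inside its mirror image. A large disk contains two small disks for $\sigma$, and three for $\kappa$. The small disks are translated so that their centres make a clockwise half-turn, and the points in each stay on its horizontal diameter. Mirroring or applying $\Phi$ rotates this picture by $180$ degrees, which does not change the description.

Let $p<_uq$. Suppose $p$ and $q$ lie in different small disks of the same large disk. Then $v$ reverses them, so $q<_cp$. Moreover $\operatorname{Im}z_q\le\operatorname{Im}z_p$ throughout, so $z_p-z_q\notin-i\,\mathbb R_{\ge0}$ as required.

In all other cases $\operatorname{Re}z_p<\operatorname{Re}z_q$ throughout. Then the condition on $\{p,q\}$ holds for either order. ∎

*Proof of Theorem 5.1 for $n=2$.*

*The axioms.* It remains to check the two hexagons, the condition that $\Phi$ is braided, (BP1) and (BP2). Each side of each axiom is composed of canonical morphisms and instances of $\sigma$ and $\kappa$, and it reverses no set $\{p,q\}$ twice. For example, the right side of (BP1) reverses $\{x,y\}$, then $\{o,y\}$, then $\{\bar y,x\}$. That of (BP2) reverses $\{o,x\}$, then $\{\bar x,y\}$, then $\{o,y\}$. Here we list one set for each move.

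Let $c$ be the common final word of the two sides. By Lemma 5.2 both paths lie in $\Omega_c$. They are homotopic because $\Omega_c$ is contractible. So $\pi$ is defined.

*An inverse.* For a path $\gamma$ in $\Omega_c$ from $z$ to $z'$, put
$$R(z)=w(z),\qquad R(\gamma)=[w(z),w(z')]_c .$$
This defines a functor $\Pi\,\Omega_c\to\mathcal G_L$.

Suppose $\gamma$ also lies in $\Omega_{c'}$. By Lemma 2.4(2), the words $w(z)$ and $w(z')$ agree wherever $c$ and $c'$ disagree. Join $w(z)$ to $w(z')$ by a chain as in Lemma 4.2(1). Each move of the chain then goes towards both of $c,c'$ or towards neither. By (4.1),
$$[w(z),w(z')]_c=[w(z),w(z')]_{c'} .$$

The local functors therefore glue to a functor $R\colon\Pi\,\mathrm{Conf}_L\to\mathcal G_L$. This is the usual van Kampen argument: subdivide paths into arcs, and homotopies into squares, each lying in one member of the cover.

*The composite $R\pi$.* A move $f\colon u\to u'$ goes towards $u'$. So $\pi f$ lies in $\Omega_{u'}$ by Lemma 5.2, and $R\pi f=[u,u']_{u'}=f$. By Lemma 4.2(2), $R\pi=\mathrm{id}$.

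*The composite $\pi R$.* Let $\tau_z$ be the segment from $z$ to the real configuration $\pi R(z)$. Let $\gamma$ be a path in $\Omega_c$ from $z$ to $z'$. By Lemma 4.2(1) and (4.1), $R\gamma$ is a composite of moves towards $c$ and their inverses. So $\pi R\gamma$ is represented by a path in $\Omega_c$. The segments $\tau_z$ and $\tau_{z'}$ lie in $\Omega_c$ by Lemma 2.4(3). Contractibility gives
$$\pi R\gamma\circ\tau_z=\tau_{z'}\circ\gamma .$$
Such paths $\gamma$ generate $\Pi\,\mathrm{Conf}_L$, so $\tau$ is an isomorphism $\mathrm{id}\cong\pi R$. ∎

**Remark 5.3.** Faithfulness of $\pi$ is a coherence theorem: two parallel formal composites agree in every $n$-pair whenever their isotopies are homotopic. For $n\neq2$ this condition always holds. Compare [Wee18, Theorem 1.9].

## 6. Classifying categorical algebras

### 6.1. Higher operads

Let $\mathcal O$ be a coloured operad in spaces or groupoids. Its category of operators $\mathcal O^\otimes\to\mathrm{Fin}_*$ has finite lists of colours as objects. A morphism $X\to Y$ is a map of pointed sets together with one operation for each entry of $Y$, whose inputs are the entries of $X$ mapping to it.

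Write $\mathrm{pr}_j$ for the projection of a list onto its $j$-th entry. Over a given map in $\mathrm{Fin}_*$, giving a morphism or 2-morphism with target $Y$ is the same as giving its *components*, that is, its composites with the $\mathrm{pr}_j$.

Following [Lur17, §2.1], $\mathrm{Alg}_{\mathcal O}(\mathcal C)$ is the $\infty$-category of functors $\mathrm N\mathcal O^\otimes\to\mathrm N\mathcal C^\otimes$ over $\mathrm{Fin}_*$ that preserve inert morphisms. Here $\mathrm N$ is the coherent nerve. An inert morphism is one that selects distinct entries of a list and applies equivalences to them. Equivalent operads have equivalent $\infty$-categories of algebras.

We use two general facts, in which $\mathcal Y$ is a $(2,1)$-category.

**(N1)** For a topological category $\mathcal X$, restriction $\mathrm{Fun}(\mathrm N\Pi\mathcal X,\mathrm N\mathcal Y)\to\mathrm{Fun}(\mathrm N\mathcal X,\mathrm N\mathcal Y)$ is an equivalence. This is the universal property of truncating mapping spaces; see [Lur09, 2.3.4.12] and [SY19, §2].

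**(N2)** For a $(2,1)$-category $\mathcal X$, maps $\mathrm N\mathcal X\to\mathrm N\mathcal Y$ are the normal (strictly unital) pseudofunctors [BFB05]. Applied to the products $\mathcal X\times[j]$, this gives the usual equivalence of $\mathrm{Fun}(\mathrm N\mathcal X,\mathrm N\mathcal Y)$ with the $(2,1)$-category of normal pseudofunctors, pseudonatural transformations and modifications.

Both facts are compatible with the projections to the ordinary category $\mathrm{Fin}_*$, and with inert morphisms.

### 6.2. Rectification

Let $F\colon\mathcal P_n^\otimes\to\mathcal C^\otimes$ be a normal pseudofunctor over $\mathrm{Fin}_*$. Let $G$ be a strict map from the operad of terms to $\mathcal C$, so that $G$ is an arbitrary choice of two colours and five operations. We also write $G$ for the induced functor on lists and their morphisms.

Choose unary operations $\eta_d\colon F(d)\to G(d)$. For a list $X=(d_1,\dots,d_l)$ define $\eta_X\colon FX\to GX$ by
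$$\mathrm{pr}_j\circ\eta_X=\eta_{d_j}\circ F(\mathrm{pr}_j).$$
We consider isomorphisms $\theta_f\colon\eta_Y\circ Ff\cong Gf\circ\eta_X$ for morphisms $f\colon X\to Y$. For $h\colon Y\to Z$, let $\theta_h\bullet\theta_f$ be the pasting
$$\eta_Z\,F(hf)\cong\eta_Z\,Fh\,Ff\cong Gh\,\eta_Y\,Ff\cong G(hf)\,\eta_X .$$
The product $\bullet$ is associative and unital by the axioms of a normal pseudofunctor.

**Lemma 6.1.** *Any choice of $\theta_g$ for the five generators extends uniquely to a family $(\theta_f)$ such that $\theta_{\mathrm{pr}_j}=\mathrm{id}$, $\theta_{\mathrm{id}}=\mathrm{id}$ and $\theta_{hf}=\theta_h\bullet\theta_f$.*

*Proof.* A morphism $f$ is a list of terms. Its *height* is the greatest depth of nesting of generators in these terms. We define $\theta_f$ by recursion on height, using two rules that the statement forces.

(a) Let the target of $f$ have one entry. Either $f$ is a projection, and we put $\theta_f=\mathrm{id}$. Or $f=gf'$ uniquely, with $g$ the outermost generator and $f'$ the list of its arguments, and we put $\theta_f=\theta_g\bullet\theta_{f'}$.

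(b) For a general target, define $\theta_f$ by the equations $\theta_{\mathrm{pr}_j}\bullet\theta_f=\theta_{\mathrm{pr}_jf}$. These have a unique solution, since they prescribe exactly the components of $\theta_f$.

Rule (b) gives $\theta_{\mathrm{id}}=\mathrm{id}$, so rule (a) returns the given $\theta_g$.

We prove multiplicativity by induction on the height of $h$. By (b) and associativity, it suffices to treat the components of $h$. If $h$ is a projection, the claim is (b). If $h=gh'$, then $hf=g(h'f)$ is the factorisation used in (a), and
$$\theta_{hf}=\theta_g\bullet\theta_{h'f}=\theta_g\bullet\theta_{h'}\bullet\theta_f=\theta_h\bullet\theta_f .\qquad∎$$

Suppose $G$ is also defined on 2-morphisms. Then $(\eta,\theta)$ is pseudonatural exactly when
$$(G\gamma\,\eta_X)\circ\theta_f=\theta_{f'}\circ(\eta_Y\,F\gamma)\qquad\text{for all }\gamma\colon f\Rightarrow f'.\tag{6.1}$$
This relation between $\gamma$ and $G\gamma$ is stable under inversion and vertical composition. By multiplicativity, it is also stable under horizontal composition and can be checked on components.

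**Proposition 6.2.** *The functor $\mathrm{Pair}_n(\mathcal C)\to\mathrm{Alg}_{\mathcal P_n}(\mathcal C)$ sending $G$ to $G^\otimes$ is an equivalence.*

*Proof.* We describe the target using (N2).

*Essential surjectivity.* Let $F$ be an algebra. Put $G(d)=F(d)$ and $\eta_d=\mathrm{id}$. Each $\eta_X$ is an equivalence, because $F$ preserves inert morphisms. So for each generator $g$, with list of inputs $X$, we can choose an operation $Gg$ and an isomorphism $\theta_g\colon Fg\cong Gg\circ\eta_X$. Extend $\theta$ by Lemma 6.1.

As the $\eta_X$ are equivalences, (6.1) determines a unique $G\gamma$ for each 2-morphism $\gamma$. By uniqueness and the stability of (6.1), $G$ strictly preserves vertical and horizontal composition. It fixes the projections, and more generally the selections of sublists, so it acts componentwise. Thus $G$ comes from a map of operads $\mathcal P_n\to\mathcal C$, and $(\eta,\theta)$ is an equivalence $F\simeq G^\otimes$.

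*Full faithfulness.* Let $(\eta,\theta)\colon G^\otimes\to G'^\otimes$ be a pseudonatural transformation over $\mathrm{Fin}_*$. The $\theta_{\mathrm{pr}_j}$ are the components of an isomorphism $(\eta_{d_1},\dots,\eta_{d_l})\cong\eta_X$. Transporting along these isomorphisms, we may assume that $\eta_X=(\eta_{d_j})_j$ and $\theta_{\mathrm{pr}_j}=\mathrm{id}$.

By Lemma 6.1, such a transformation amounts to the $\eta_d$ and the five $\theta_g$, subject to (6.1). By stability, it suffices to impose (6.1) on the structure isomorphisms. These are exactly the data and axioms of a morphism of pairs.

For a modification between two such transformations, compatibility with the projections says that it is the list of its values on the two colours. By multiplicativity, compatibility with all the $\theta_f$ then reduces to compatibility with the five $\theta_g$. This is a 2-morphism of pairs. ∎

### 6.3. Proof of Theorem 1.1

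By (N1), Theorem 5.1 and Proposition 6.2, in that order,
$$\mathrm{Alg}_{\mathbb Z_2\mathcal D_n}(\mathcal C)\ \simeq\ \mathrm{Alg}_{\Pi\mathbb Z_2\mathcal D_n}(\mathcal C)\ \simeq\ \mathrm{Alg}_{\mathcal P_n}(\mathcal C)\ \simeq\ \mathrm{Pair}_n(\mathcal C).\qquad∎$$

**Remark 6.3.** The pair attached to an algebra is obtained by evaluating the algebra on the operations and isotopies of §5.1. Up to equivalence, this is the assignment of [Wee18, §5].
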